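\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{bm}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}
\usepackage{mathtools}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ave}{\mathbb{E}}
\newcommand{\bbo}{\boldsymbol{\Omega}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\bcalf}{\bm{\mathcal{F}}}
\newcommand{\bbp}{\mathbf{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a concentration inequality]{A short proof of a concentration inequality\\ for product spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short and elementary proof of the concentration inequality of Dodos, Kanellopoulos and Tyros for $L_p$ random
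variables on product spaces. The proof needs neither martingales nor uniform convexity, and it improves the constant
to one of optimal order.
\end{abstract}

\maketitle


\section{Introduction}

The purpose of this note is to give a simple proof of a theorem of Dodos, Kanellopoulos and Tyros \cite[Theorem 1]{DKT}.
Informally, the theorem says that every $L_p$ function of many independent variables, where $p>1$, becomes almost constant
once the variables outside a suitable long interval are averaged out.

We keep the notation of \cite{DKT}. Thus $(\bbo,\bcalf,\bbp)$ is the product of the probability spaces
$(\Omega_1,\calf_1,\mathbb{P}_1),\dots,(\Omega_n,\calf_n,\mathbb{P}_n)$, and $(\bbo_I,\bcalf_{\!I},\bbp_{\!I})$ is the
product of those factors whose index lies in a nonempty set $I\subseteq\{1,\dots,n\}$. Suppose that the complement
$I^{\mathsf{c}}$ of $I$ in $\{1,\dots,n\}$ is nonempty too. For $f\colon\bbo\to\rr$ and $\bx\in\bbo_I$, the section
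$f_{\bx}\colon\bbo_{I^{\mathsf{c}}}\to\rr$ is given by $f_{\bx}(\by)=f(\bx,\by)$. If $f$ is integrable, then its
mean $\ave(f_{\bx})$ is defined for almost every $\bx$. We prove the following.

\begin{thm} \label{t1}
Given $0<\ee\leq 1$ and $1<p\leq 2$, put
\begin{equation} \label{e1.1}
c=\frac14\,\ee^3(p-1).
\end{equation}
Suppose that $(\bbo,\bcalf,\bbp)$ is a product of $n\geq 2/c$ probability spaces and that $f\in L_p(\bbo,\bcalf,\bbp)$
satisfies $\|f\|_{L_p}\leq 1$. Then $\{1,\dots,n\}$ contains an interval $J$, with $J^{\mathsf{c}}\neq\emptyset$ and
$|J|\geq cn$, all of whose nonempty subsets $I$ satisfy
\begin{equation} \label{e1.2}
\bbp_{\!I}\big(\{\bx\in\bbo_I: |\ave(f_{\bx})-\ave(f)|\leq\ee\}\big)\geq 1-\ee.
\end{equation}
\end{thm}

In \cite{DKT} this is proved with $c(\ee,p)=\frac14\,\ee^{2(p+1)/p}(p-1)$ in place of $c$. Since $2(p+1)/p\geq 3$, we have
$c\geq c(\ee,p)$. So our assumption on $n$ is no stronger and our interval is no shorter, and Theorem \ref{t1} contains the
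original statement. For $p<2$ the exponent of $\ee$ is improved, and we show in Subsection 4.1 that \eqref{e1.1} is
optimal up to an absolute factor.

Taking $f=\bbp(A)^{-1/p}\,\mathbf{1}_A$ gives the corresponding form of \cite[Corollary 2]{DKT}, which concerns the sections
$A_{\bx}=\{\by\in\bbo_{I^{\mathsf{c}}}:(\bx,\by)\in A\}$ of an event $A$. (The case $\bbp(A)=0$ is immediate from Fubini's theorem.)

\begin{cor} \label{c2}
Under the assumptions of Theorem \emph{\ref{t1}} on $\ee$, $p$ and $\bbo$, to each $A\in\bcalf$ there corresponds an interval
$J\subsetneq\{1,\dots,n\}$ with $|J|\geq cn$, all of whose nonempty subsets $I$ satisfy
\begin{equation} \label{e1.3}
\bbp_{\!I}\Big(\big\{\bx\in\bbo_I: |\bbp_{\!I^{\mathsf{c}}}(A_{\bx})-\bbp(A)|\leq\ee\,\bbp(A)^{1/p}\big\}\Big)\geq 1-\ee.
\end{equation}
\end{cor}

Statements of this kind are used in density Ramsey theory; see \cite{DKT1,DK}. The proof in \cite{DKT} finds $J$ by an
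energy increment argument modeled on \cite{Tao}. Its analytic input is the sharp martingale inequality of Ricard and
Xu \cite{RX}, which in turn rests on the sharp uniform convexity inequality for $L_p$ (see \cite{BCL}). The later extension
to random arrays by Dodos, Tyros and Valettas \cite{DTV} uses the same input, and we know of no earlier proof of the theorem,
with its stated constant, that avoids it.

Our proof uses only H\"older's inequality and elementary bounds for the exponential function. Disjoint sets of coordinates
are independent, so if many of them violated \eqref{e1.2}, then $f$ would correlate strongly with a sum of independent
bounded random variables. Such a sum is too small in the dual norm for this to happen.

This use of duality is classical. It is the idea behind the level-one inequality of Talagrand \cite{Tal} and the lemma of
Chang \cite{Ch}, which bound Fourier coefficients along independent characters (see \cite{IMR,HL} for proofs by entropy).
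The exponential moment bound \eqref{e2.4} is the standard one from the proofs of the inequalities of Bernstein and
Bennett \cite{Be}. Our contribution is to apply this scheme to \emph{truncated conditional expectations}, and to observe that
doing so gives the whole theorem.


\section{An estimate for independent $\sigma$-algebras}

Let $f\in L_2$. The centered conditional expectations of $f$ with respect to independent $\sigma$-algebras are projections
of $f$ onto orthogonal subspaces, so by Bessel's inequality their second moments add up to at most $\|f\|_{L_2}^2$.
For $f\in L_p$ with $p<2$ these moments may be infinite, but a similar bound holds after truncation. With an unspecified
constant depending on $p$, such a bound also follows by duality from Rosenthal's inequality \cite{Ro}; we shall not use this.

\begin{prop} \label{p3}
Let $1<p\leq 2$ and $q=p/(p-1)$. Suppose that $\cala_1,\dots,\cala_\ell$ are independent sub-$\sigma$-algebras of a
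probability space, and that $f$ is a random variable on this space with $\|f\|_{L_p}\leq 1$. Then the random variables
$g_k=\ave(f\,|\,\cala_k)-\ave(f)$ satisfy
\begin{equation} \label{e2.1}
\sum_{k=1}^{\ell}\ave\big(\min\{g_k^2,1\}\big)\leq\frac{12}{11}\,q.
\end{equation}
\end{prop}

\begin{proof}
Let $h_k=\max\{-1,\min\{g_k,1\}\}$ be the truncation of $g_k$ to $[-1,1]$, and put
\begin{equation} \label{e2.2}
V=\sum_{k=1}^{\ell}\ave(h_k^2) \quad\text{and}\quad S=\sum_{k=1}^{\ell}\big(h_k-\ave(h_k)\big).
\end{equation}
Then $V$ is the left-hand side of \eqref{e2.1}, and we may assume that $V\geq q$. Since $h_k$ is bounded and
$\cala_k$-measurable, we have $\ave(g_kh_k)=\ave(fh_k)-\ave(f)\,\ave(h_k)$. Also $h_k^2\leq g_kh_k$, so H\"older's
inequality gives
\begin{equation} \label{e2.3}
V\leq\sum_{k=1}^{\ell}\ave(g_kh_k)=\ave(fS)\leq\|S\|_{L_q}.
\end{equation}

Put $a=e-2=\sum_{j\geq 2}1/j!$, so that $e^x\leq 1+x+ax^2$ whenever $|x|\leq 1$. As the $h_k$ are independent and
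$1+y\leq e^y$, for $|t|\leq 1$ we get
\begin{equation} \label{e2.4}
\ave(e^{tS})\leq\prod_{k=1}^{\ell}e^{-t\ave(h_k)}\big(1+t\,\ave(h_k)+at^2\,\ave(h_k^2)\big)\leq e^{at^2V}.
\end{equation}

Now take $t=\sqrt{q/(2aV)}$, which is at most $1$ because $V\geq q$ and $a>1/2$. Applying $y\leq e^{y-1}$ to
$y=t|S|/q$, and then \eqref{e2.4} to $t$ and $-t$, we find that
\begin{equation} \label{e2.5}
\Big(\frac{et}{q}\Big)^{q}\,\ave(|S|^q)\leq\ave(e^{t|S|})\leq\ave(e^{tS})+\ave(e^{-tS})\leq 2e^{q/2}\leq(2e)^{q/2},
\end{equation}
where the last step uses $q\geq 2$. By \eqref{e2.3} and \eqref{e2.5},
\begin{equation} \label{e2.6}
V^2\leq\|S\|_{L_q}^2\leq\frac{2q^2}{et^2}=\frac{4a}{e}\,qV.
\end{equation}
Finally, $4a/e=4-8/e<12/11$ since $e<11/4$, and \eqref{e2.1} follows.
\end{proof}


\section{Proof of Theorem \ref{t1}}

For $\ee=1$ the condition \eqref{e1.2} is vacuous and $J=\{1,\dots,n-1\}$ works. So let $\ee<1$, in which case $1/c>4$.
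Put $m=\lfloor cn\rfloor+1\geq 3$ and $\ell=\lfloor n/m\rfloor$. From $(m-1)/c\leq n\leq \ell m+(m-1)$ we obtain
$1/c\leq\frac32\ell+1$. This forces $\ell\geq 3$, and hence
\begin{equation} \label{e3.1}
\frac1c\leq\frac32\,\ell+\frac13\,\ell=\frac{11}{6}\,\ell.
\end{equation}
Choose pairwise disjoint intervals $J_1,\dots,J_\ell\subseteq\{1,\dots,n\}$ of cardinality $m$. Each has more than $cn$
elements and a nonempty complement.

Suppose that every $J_k$ has a nonempty subset $I_k$ for which \eqref{e1.2} fails. Let $\cala_k$ be the $\sigma$-algebra on
$\bbo$ generated by the coordinates in $I_k$, and let $g_k=\ave(f\,|\,\cala_k)-\ave(f)$. By Fubini's theorem,
$g_k(\bx,\by)=\ave(f_{\bx})-\ave(f)$ for almost every $(\bx,\by)\in\bbo_{I_k}\times\bbo_{I_k^{\mathsf{c}}}$. Thus
$\bbp(|g_k|>\ee)>\ee$, and so $\ave(\min\{g_k^2,1\})>\ee^3$. The sets $I_k$ are disjoint, so the $\cala_k$ are independent.
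Proposition \ref{p3}, \eqref{e1.1} and \eqref{e3.1} now give
\begin{equation} \label{e3.2}
\ell\ee^3<\frac{12}{11}\cdot\frac{p}{p-1}\leq\frac{24}{11(p-1)}=\frac{6\ee^3}{11c}\leq\ell\ee^3,
\end{equation}
which is absurd. Hence one of $J_1,\dots,J_\ell$ is the required interval. \qed


\section{Comments}

\subsection*{4.1}

A Riesz product shows that the order $\ee^3(p-1)$ in Theorem \ref{t1} cannot be improved, however large $n$ is.
Let $0<\ee\leq 1/4$ and $1<p\leq 2$, put $\ell=\lfloor(64\,\ee^3(p-1))^{-1}\rfloor\geq 1$, and let $n=\ell m$ for an
arbitrary integer $m\geq 2$. Take each $\Omega_i$ to be $\{-1,0,1\}$, with masses $\ee$, $1-2\ee$ and $\ee$ respectively, and define
\begin{equation} \label{e4.1}
f(x_1,\dots,x_n)=\frac12\prod_{k=1}^{\ell}(1+4\ee x_{km}).
\end{equation}
For $y\geq -1$ we have $(1+y)^{p-1}\leq 1+(p-1)y$ by concavity, and therefore $(1+y)^p\leq 1+py+(p-1)y^2$. It follows that
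\begin{equation} \label{e4.2}
\ave(|f|^p)\leq 2^{-p}\big(1+32\,\ee^3(p-1)\big)^{\ell}\leq\frac{\sqrt{e}}{2}<1.
\end{equation}
If $I=\{km\}$ with $1\leq k\leq\ell$, then $|\ave(f_{\bx})-\ave(f)|=2\ee$ with probability $2\ee$, so \eqref{e1.2} fails.
Consequently, if all nonempty subsets of an interval $J$ satisfy \eqref{e1.2}, then $J$ contains no multiple of $m$, and
\begin{equation} \label{e4.3}
|J|<\frac{n}{\ell}\leq 128\,\ee^3(p-1)\,n.
\end{equation}

\subsection*{4.2}

The martingale argument of \cite{DKT} first bounds the $L_p$ norm of the function $\bx\mapsto\ave(f_{\bx})-\ave(f)$ and then
applies Markov's inequality. This is where the exponent $2(p+1)/p$ comes from; working with truncated second moments
gives the exponent $3$ for every $p$. That intermediate $L_p$ bound is not part of the theorem, and we do not reprove it.
Nor do we treat the variants for stochastic processes and for vector-valued functions in \cite[Section 4]{DKT}.


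\end{document}
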